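# An Exact Lax Pair and the Local Conservation Laws of DNA Modeled as a Shearable and Extensible Rod with Discrete Arc Length

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Shi, McClain and Hearst proposed a Lax pair for the elastic rod with discrete arc length s and continuous time t, and took it to establish integrability for any elastic energy. However, their Lax equation is overdetermined, and it yields the rod equations only as the spectral parameter tends to zero. Here we give a Lax pair exactly equivalent to the geometrically exact s-discrete rod, and then decide when this rod has higher symmetries. For arbitrary nondegenerate, sequence-dependent elastic energies, one exists if and only if the centerline decouples as a chain of linear springs of zero rest length. For a uniform rod with a stable unstressed state of nonzero length, we find all shift-invariant local conservation laws, of any range. They are energy, linear momentum, angular momentum and, for an axially symmetric rod, twist momentum.

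## I. INTRODUCTION

The Simo–Marsden–Krishnaprasad (SMK) equations [1] govern a rod that bends, twists, shears and stretches. Shi, McClain and Hearst [2] gave a Lax pair for an s-discrete version, intended as an integrable model of DNA. Later work produced variational discretizations [3,4] that retain the momentum conservation laws of the continuous rod [5]. Holm and Ivanov [6] found a Lax pair for the continuous equations under constraints tying stresses to momenta.

To our knowledge, it has not been determined which elastic energies make the discrete rod integrable, or whether the known conservation laws are the only ones. We take the existence of higher symmetries as the criterion of integrability, as is usual for lattices [7]. Theorem 1 repairs the Lax representation. Theorems 2 and 3, the main results, answer the two questions. They assume no particular form for the energy, the symmetry or the conserved density.

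## II. THE CONFIGURATION SPACE OF THE s-DISCRETE ROD

Site $k\in\mathbb Z$ is a rigid cross section, or base pair. It has center of mass $r_k$, director frame $\Lambda_k\in SO(3)$, mass $\rho_k>0$ and positive definite inertia tensor $I_k$. Let $G=SE(3)$, with Lie algebra $\mathfrak g$, and write $\hat x y=x\times y$. Position, strain and velocity are

$$g_k=\begin{pmatrix}\Lambda_k&r_k\\0&1\end{pmatrix},\quad F_k=g_k^{-1}g_{k+1}=\begin{pmatrix}\Theta_k&\Gamma_k\\0&1\end{pmatrix},\quad \xi_k=g_k^{-1}\dot g_k=\begin{pmatrix}\hat\omega_k&\gamma_k\\0&0\end{pmatrix}.\tag{2.1}$$

Thus $\Theta_k$ measures bending and twisting, and $\Gamma_k$ measures shear and extension. We write elements of $\mathfrak g$ as pairs $(\omega,\gamma)$ and denote the translations $(0,\gamma)$ by $\mathfrak t$.

The Lagrangian is $\sum_k(T_k-V_k)$, with

$$T_k=\tfrac12\langle\xi_k,\xi_k\rangle_k=\tfrac12\omega_k\cdot I_k\omega_k+\tfrac12\rho_k|\gamma_k|^2,\qquad V_k(g_k,g_{k+1})=H_k(F_k).\tag{2.2}$$

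The elastic energy $H_k$ is smooth on a connected open set $\mathcal O_k\subset G$, and we consider states with $F_k\in\mathcal O_k$.

When discussing one bond we drop $k$ and put a prime on site $k+1$. For $u\in\mathfrak g$, let $\partial_u$ and $\partial'_u$ be the left-invariant derivatives in $g$ and $g'$. They generate $F\mapsto e^{-\epsilon u}F$ and $F\mapsto Fe^{\epsilon u}$. Torque $M$ and force $P$ are defined by $-\partial_{(\omega,\gamma)}V=M\cdot\omega+P\cdot\gamma$, so that $P=\partial H/\partial\Gamma$. With $m=I\omega$ and $p=\rho\gamma$, put

$$\mu_k=\begin{pmatrix}\hat p_k&m_k\\0&0\end{pmatrix},\qquad \sigma_k=\begin{pmatrix}\hat P_k&M_k\\0&0\end{pmatrix}.$$

Differentiating $F_k$ and varying the action give

$$\dot F_k=F_k\xi_{k+1}-\xi_kF_k,\tag{2.3a}$$
$$\dot\mu_k=[\mu_k,\xi_k]+\sigma_k-F_{k-1}^{-1}\sigma_{k-1}F_{k-1}.\tag{2.3b}$$

In vector form, (2.3b) reads

$$\dot p_k+\omega_k\times p_k=P_k-\Theta_{k-1}^TP_{k-1},$$
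$$\dot m_k+\omega_k\times m_k+\gamma_k\times p_k=M_k-\Theta_{k-1}^T(M_{k-1}-\Gamma_{k-1}\times P_{k-1}).$$

Set $\Theta=\exp(\Delta s\,\hat\Omega)$ and take $\Gamma,m,p$ proportional to $\Delta s$. The formal limit $\Delta s\to0$ is then the SMK system, and we call (2.3) the s-discrete SMK equations.

Define $b_k(F_k):\mathfrak g\to\mathfrak g$ by

$$\langle u,b_kw\rangle_k=-\partial_u\partial'_wV_k.\tag{2.4}$$

**We assume throughout that $b_k$ is invertible on $\mathcal O_k$.**

Call a bond *regular* if $H_k$ has a critical point $F^0=(\Theta^0,\Gamma^0)\in\mathcal O_k$ with positive definite Hessian and $\Gamma^0\ne0$. This is a stable unstressed state of nonzero length.

At such a state put $\delta=r'-r$. Give the two sites laboratory-frame displacements $x,x'$ and rotations $\nu,\nu'$ about their centers. The second variation of $V$ is a positive definite form $e\cdot Ce+2e\cdot Bf+f\cdot Af$ in $e=x'-x-\nu\times\delta$ and $f=\nu'-\nu$. Hence (2.4) becomes

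$$\langle u,bw\rangle=(x+\nu\times\delta)\cdot(Cx'+B\nu')+\nu\cdot(B^Tx'+A\nu').\tag{2.5}$$

This form is nondegenerate, so our assumption holds automatically near a stable unstressed state.

## III. LAX PAIR FOR THE s-DISCRETE SMK EQUATIONS

The pair in [2] has transfer matrix $1+\Delta s\,U$, which is not orthogonal. At $\lambda=0$, the upper 3-by-3 block of its Lax equation (Eq. (3.8) there) is

$$-\Delta s\,\tfrac{d}{dt}\hat\Omega_k=-\hat v+\Delta s\,(\hat\omega_{k+1}\hat\Omega_k-\hat\Omega_k\hat\omega_k),\qquad v=\omega_{k+1}-\omega_k.$$

The symmetric part gives $\Omega_kv^T+v\Omega_k^T=2(\Omega_k\cdot v)\mathbf 1$. Taking the trace gives $\Omega_k\cdot v=0$, and then $\Omega_k=0$ or $v=0$. That Lax equation therefore forces $\omega_{k+1}=\omega_k$ wherever the rod is bent or twisted.

Consider instead the linear system $\Phi_{k+1}=\Phi_k\mathcal U_k$, $\dot\Phi_k=\Phi_k\mathcal V_k$, with the 8-by-8 matrices

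$$\mathcal U_k=\begin{pmatrix}F_k&\lambda F_k\mu_{k+1}\\0&F_k\end{pmatrix},\qquad \mathcal V_k=\begin{pmatrix}\xi_k&\lambda\sigma_k\\0&\xi_k\end{pmatrix}.\tag{3.1}$$

**Theorem 1.** *For each $\lambda\neq0$ and any constitutive relations, the Lax equation*
$$\dot{\mathcal U}_k=\mathcal U_k\mathcal V_{k+1}-\mathcal V_k\mathcal U_k\tag{3.2}$$
*is equivalent to the twelve scalar equations (2.3).*

*Proof.* The diagonal blocks are (2.3a). The upper right block, divided by $\lambda$, is

$$\dot F_k\mu_{k+1}+F_k\dot\mu_{k+1}=F_k\sigma_{k+1}+F_k\mu_{k+1}\xi_{k+1}-\xi_kF_k\mu_{k+1}-\sigma_kF_k.$$

Inserting (2.3a) and multiplying by $F_k^{-1}$ gives (2.3b) at site $k+1$. ∎

A constant conjugation removes $\lambda$ from (3.1). Such pairs are known not to imply integrability [8,9], so that question needs a different method.

## IV. HIGHER SYMMETRIES OF THE s-DISCRETE SMK EQUATIONS

The variables of site $j$ are $(g_j,\xi_j)$. A family $(f_k)$ is *local* if each $f_k$ is a smooth function of $t$ and of the sites within a fixed distance of $k$. Explicit dependence on $k$ is allowed. Let $D$ be the total time derivative. It acts on differential forms and commutes with the differential $d$, taken at fixed $t$.

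The components of $\theta_k=g_k^{-1}dg_k$ and $D\theta_k=d\xi_k-[\xi_k,\theta_k]$ form a basis of one-forms. Applying $d$ to (2.3b) gives

$$D^2\theta_k=a_kD\theta_k+b_k\theta_{k+1}+c_k\theta_k+\bar b_k\theta_{k-1}.\tag{4.1}$$

Here $b_k$ is given by (2.4), and $\bar b_k$ is the adjoint of $b_{k-1}$. The matrix $a_k$ depends only on $\xi_k$, and $c_k$ only on $\xi_k,F_{k-1},F_k$.

A *symmetry* is a local $\mathfrak g$-valued family $(\eta_k)$ that satisfies (4.1) in place of $(\theta_k)$. It is a *higher symmetry* if some $\eta_k$ depends on a site other than $k$.

**Theorem 2.** *The s-discrete SMK equations have a higher symmetry if and only if there are constants $\kappa_k$ such that*
$$P_k=\kappa_k\Gamma_k\quad\text{on }\mathcal O_k\text{, for every }k.\tag{4.2}$$
*In particular, a rod with even one regular bond has no higher symmetry.*

*Proof.* Suppose (4.2) holds. Invertibility of $b_k$ gives $\kappa_k\neq0$. The frames decouple from the centerline, which obeys

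$$\ddot r_k=(\mathcal Lr)_k:=\rho_k^{-1}\big[\kappa_k(r_{k+1}-r_k)-\kappa_{k-1}(r_k-r_{k-1})\big].\tag{4.3}$$

Varying $r$ by $\mathcal L^nr$ with the frames fixed is a higher symmetry for each $n\ge1$. A regular bond violates (4.2), because $P=0$ at $\Gamma^0\neq0$.

For the converse, note that the reflection $k\mapsto-k$ preserves both our class of rods and condition (4.2). We may therefore assume that some $\eta_k$ depends on a site to the right of $k$.

**Step 1. The two leading coefficients.** Give $\theta_j$ weight $2j$ and $D\theta_j$ weight $2j+1$. Let $\mathcal F_n$ consist of the finite combinations, with function coefficients, of their components of weight at most $n$. By (4.1), $D\mathcal F_n\subset\mathcal F_{n+1}$. Since each $b_j$ is invertible, the components of $D^n\theta_k$ form a basis of $\mathcal F_{2k+n}/\mathcal F_{2k+n-1}$.

Let $N$ be the least integer with $d\eta_k\in\mathcal F_{2k+N}$ for all $k$. Then $N\ge2$, and

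$$d\eta_k\equiv Z_kD^N\theta_k+Y_kD^{N-1}\theta_k\pmod{\mathcal F_{2k+N-2}},\tag{4.4}$$

where $Z_k,Y_k$ are local families of 6-by-6 matrices and some $Z_k$ is not identically zero.

Apply $d$ to the equation satisfied by $\eta$. The differentials of $a_k,b_k,c_k,\bar b_k$ lie in $\mathcal F_{2k+2}$, so

$$D^2d\eta_k\equiv a_kD\,d\eta_k+b_k\,d\eta_{k+1}\pmod{\mathcal F_{2k+N}}.\tag{4.5}$$

Solving (4.1) for $\theta_{k+1}$ and differentiating gives, to the same accuracy,

$$D^N\theta_{k+1}\equiv b_k^{-1}D^{N+2}\theta_k+\big(N\,D(b_k^{-1})-b_k^{-1}a_k\big)D^{N+1}\theta_k,$$
$$D^{N-1}\theta_{k+1}\equiv b_k^{-1}D^{N+1}\theta_k.$$

The left side of (4.5) is $Z_kD^{N+2}\theta_k+(2DZ_k+Y_k)D^{N+1}\theta_k$. Comparing coefficients, we find

$$Z_kb_k=b_kZ_{k+1},\tag{4.6}$$
$$b_kY_{k+1}b_k^{-1}-Y_k=NZ_k(Db_k)b_k^{-1}+2DZ_k+[Z_k,a_k].\tag{4.7}$$

Equation (4.6) needs the comparison only modulo $\mathcal F_{2k+N+1}$, so it also holds when (4.4) is written with $N=1$.

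**Step 2. Reduction to one bond.** Iterate (4.6) far to the right. Since the range of $Z_j$ is bounded, $Z_k$ depends only on sites $j\ge k$. Iterating far to the left shows that it depends only on $g_k$ and sites $j<k$. Any two states with the same $g_k$ can be spliced, taking sites $j<k$ from one and $j\geq k$ from the other. Hence $Z_k=Z_k(g_k,t)$.

The right side of (4.7) now involves only sites $k$ and $k+1$. The same iteration and splicing show that $Y_k=Y_k(g_k,\xi_k,t)$.

Fix a time at which some $Z_k$, and hence every $Z_k$, is not identically zero. We have $Db=\partial_\xi b+\partial'_{\xi'}b$. Differentiating (4.7) with respect to $\xi$ in the direction $u$, at zero velocities, gives

$$Z(g)\,\partial_ub=S_u(g)\,b\tag{4.8a}$$

for a matrix $S_u$ depending on $g$ alone. Differentiating with respect to $\xi'$ shows that $b^{-1}Z\,\partial'_ub$ depends on $g'$ alone. By (4.6), $Z\,\partial'_ub=(\partial'_ub)Z'+b\,\partial'_uZ'$, and so

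$$(\partial'_ub)\,Z'(g')=b\,S'_u(g').\tag{4.8b}$$

The pair $(g,F)$ in (4.8a) ranges over all of $G\times\mathcal O$, as does $(g',F)$ in (4.8b).

**Step 3. Two facts about $SE(3)$.** The first is proved in Appendix A.

**Lemma 1.** *Let $\mathcal X\subset\mathfrak g$ be a nonzero subspace. Suppose that for all $x\in\mathcal X$ and $u\in\mathfrak g$ there is $y\in\mathcal X$ such that $\partial_u\partial_xV-\partial_yV$ is constant. Then $\mathcal X$ is a three-dimensional subalgebra. Moreover, for some $\zeta\in\mathbb R^3$, the functions $1$ and $\partial_xV$ $(x\in\mathcal X)$ span exactly the affine functions of $F\cdot\zeta=\Gamma+\Theta\zeta$.*

Exchanging the two sites gives the same statement with $\partial'$ and $F^{-1}$ in place of $\partial$ and $F$.

**Lemma 2.** *Let $\mathfrak s_\zeta=\{(\omega,\zeta\times\omega)\}$ be the algebra of rotations about $\zeta$. If its orthogonal complement for $\langle\,,\rangle_k$ is a subalgebra, then $\zeta=0$ and the complement is $\mathfrak t$.*

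Indeed, the complement is $\{(\omega,\gamma):I_k\omega=\rho_k\,\zeta\times\gamma\}$. For $\zeta\ne0$ its projection to $\mathfrak{so}(3)$ has dimension two, and $\mathfrak{so}(3)$ has no subalgebra of that dimension.

**Step 4. The kernel and image of $Z$.** Define subspaces of $\mathfrak g$ by

$$\mathcal K_k=\bigcap_{g}\ker Z_k(g),\qquad \mathcal X_k=\mathcal K_k^\perp,\qquad \mathcal R_k=\sum_g\operatorname{im}Z_k(g).$$

Both $\mathcal X_k$ and $\mathcal R_k$ are nonzero. By (4.6), for every $F\in\mathcal O_k$,

$$b_k(F)\mathcal K_{k+1}=\mathcal K_k,\qquad b_k(F)\mathcal R_{k+1}=\mathcal R_k.\tag{4.9}$$

Let $x\in\mathcal X_k$. The covector $\langle x,\cdot\rangle_k$ annihilates $\mathcal K_k$, so it is a finite linear combination of rows of matrices $Z_k(g)$. By (4.8a) there is a constant $y\in\mathfrak g$ with

$$\langle x,(\partial_ub)w\rangle_k=\langle y,bw\rangle_k\quad\text{for all }w\text{ and }F.$$

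The left side vanishes for $w\in\mathcal K_{k+1}$ by (4.9), so $y\in\mathcal X_k$. By (2.4), every $\partial'_w$ annihilates $\partial_u\partial_xV-\partial_yV$, which is therefore constant.

Lemma 1 thus applies to $\mathcal X_k$ for every $k$, with some point $\zeta_k$. By (4.9), $w\in\mathcal K_{k+1}$ exactly when $\partial'_w\partial_xV=0$ for all $x\in\mathcal X_k$, that is, when $\partial'_w(F\cdot\zeta_k)=0$. Hence $\mathcal K_{k+1}=\mathfrak s_{\zeta_k}$. Its complement $\mathcal X_{k+1}$ is a subalgebra, so Lemma 2 gives $\zeta_k=0$ and $\mathcal X_{k+1}=\mathfrak t$ for every $k$. Since $\partial_{(0,\gamma)}V=-\gamma\cdot P$, on each bond

$$P=L\Gamma+n\tag{4.10a}$$

with a constant matrix $L$ and a constant vector $n$.

Next let $w\in\mathcal R_{k+1}$. By (4.8b), $(\partial'_ub)w=by$ with $y$ constant, and (4.9) gives $y\in\mathcal R_{k+1}$. Thus $\partial'_u\partial'_wV-\partial'_yV$ is constant. The exchanged form of Lemma 1 shows that every $\mathcal R_{k+1}$ is a subalgebra, and supplies a point $\zeta'_k$.

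By (4.9), $v\perp\mathcal R_k$ exactly when $\partial_v(F^{-1}\cdot\zeta'_k)=0$. Hence $\mathcal R_k=\mathfrak s_{\zeta_k'}^\perp$, and Lemma 2 gives $\zeta'_k=0$ and $\mathcal R_k=\mathfrak t$ for every $k$. Since $\partial'_{(0,\gamma)}V=\gamma\cdot\Theta^TP$ and $F^{-1}\cdot0=-\Theta^T\Gamma$,

$$\Theta^TP=L'\Theta^T\Gamma+n'\tag{4.10b}$$

with $L',n'$ constant.

Equations (4.10a,b) give $\Theta^TL\Theta=L'$ and $\Theta^Tn=n'$ on an open set of rotations. Differentiating in $\Theta$ shows that $L$ commutes with $\mathfrak{so}(3)$ and that $n$ is annihilated by it. Therefore $L=\kappa\mathbf 1$ and $n=0$, which is (4.2). ∎

## V. LOCAL CONSERVATION LAWS

A *local conservation law* is an identity $Dq_k=j_k-j_{k+1}$ between local families without explicit time dependence. Its charge $Q=\sum_kq_k$ is a formal sum, but each coefficient of $dQ$ is a finite sum. We identify charges with the same $dQ$, which discards constants and total differences.

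**Theorem 3.** *Suppose the rod has a regular bond.*

*(a) Every local charge has the form*
$$Q=\ell\sum_k(T_k+V_k)+\sum_k\langle\xi_k,X_k(g_k)\rangle_k,\tag{5.1}$$
*where $\ell$ is constant and $X_k$ is a Killing field of the kinetic metric of site $k$, written in the body frame. The space of local charges has dimension at most 25.*

*(b) Suppose also that $\rho_k,I_k,H_k$ do not depend on $k$, and that $q_k$ is the shift of $q_0$. Then the charges are spanned by those with the seven densities*
$$T_k+V_k,\qquad \Lambda_kp_k,\qquad \Lambda_km_k+r_k\times\Lambda_kp_k,\tag{5.2}$$
*and at most one more, with density $\Gamma^0\cdot m_k$. The last is conserved if and only if both $I$ and $H$ are invariant under conjugation by infinitesimal rotations about $\Gamma^0$.*

*Proof.* **Step 1. $Q$ is quadratic in the momenta.** The flow preserves $dQ$ and the symplectic form, so the Hamiltonian vector field of $Q$ is a symmetry. Its components are $\eta_k=\partial Q/\partial(m_k,p_k)$. By Theorem 2, $\eta_k$ depends on site $k$ alone.

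Now use (4.4) with $N=1$, where $Z_k=\partial\eta_k/\partial\xi_k$. Equation (4.6) and the splicing argument give $Z_k=Z_k(g_k)$, so $\eta_k=Z_k(g_k)\xi_k+X_k(g_k)$. Symmetry of second derivatives makes $Z_k$ self-adjoint, and

$$Q=\sum_k\Big(\tfrac12\langle\xi_k,Z_k\xi_k\rangle_k+\langle\xi_k,X_k\rangle_k\Big)+\Psi,$$

where $d\Psi$ involves positions only.

Separate $d(DQ)=0$ by degree in the momenta. The cubic and quadratic terms of $DQ$ give

$$\{\langle\xi_k,Z_k\xi_k\rangle_k,T_k\}=0,\qquad\{\langle\xi_k,X_k\rangle_k,T_k\}=0.\tag{5.3}$$

The second equation says that $X_k$ is a Killing field.

**Step 2. $Z_k$ is parallel.** Fix $g'$ and let $w$ run over a basis of $\mathfrak g$. The functions $y_w(g)=\partial'_wV(g,g')$ are local coordinates, because $b$ is invertible. By (4.6) and self-adjointness, $dy_w\circ Z=dy_{Z'(g')w}$. Thus $Z$ has a constant matrix in these coordinates.

Diagonalize it by a linear change of coordinates. Let $y_i$ be the block of coordinates with eigenvalue $\ell_i$, and $\pi_i$ the conjugate momenta. The eigenspaces are orthogonal, so $T=\sum_iT^{(i)}$ with $T^{(i)}$ quadratic in $\pi_i$. The first equation of (5.3) becomes

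$$\sum_{i\ne j}(\ell_i-\ell_j)\,\frac{\partial T^{(i)}}{\partial y_j}\cdot\frac{\partial T^{(j)}}{\partial\pi_j}=0.$$

Only the $(i,j)$ term is quadratic in $\pi_i$ and linear in $\pi_j$. Hence $\partial T^{(i)}/\partial y_j=0$ for $i\ne j$. The metric is a product in these coordinates, and $Z$ is parallel.

The universal cover of $G$ is the Riemannian product $\mathbb R^3\times S^3$. By de Rham's theorem [10], a complete simply connected manifold with reducible holonomy is a product. The factor $S^3$ therefore has irreducible holonomy, since otherwise it would split off a line. It follows that $Z$ acts as a constant scalar $\ell$ on angular velocities, and as a constant symmetric matrix $z$ on the laboratory velocity $\dot r$.

**Step 3. $Z_k$ is scalar.** Apply $\langle Zu,bw\rangle=\langle u,bZ'w\rangle$ to (2.5) at the regular bond. The unstressed pair may be turned by any $R\in SO(3)$. This replaces $B,C,\delta$ by $RBR^T,RCR^T,R\delta$ and leaves $z,z',\ell,\ell'$ unchanged.

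The $(x,x')$ terms give $zC=Cz'$. The average of $RCR^T$ over $R$ is a positive multiple of the identity, so $z=z'$. Since $Z$ and $Z'$ have equal traces, $\ell=\ell'$. The $(x,\nu')$ and $(\nu,x')$ terms then give

$$(z-\ell)B=0,\qquad (z-\ell)\big(C(\nu\times\delta)+B\nu\big)=0.$$

As $R$ and $\nu$ vary, the vectors $C(\nu\times\delta)$ span $\mathbb R^3$, because $\delta\neq0$. Hence $z=\ell\mathbf 1$, and (4.6) gives $Z_k=\ell\mathbf 1$ for all $k$.

Subtract $\ell$ times the energy from $Q$. The terms of $DQ$ linear in the momenta now give $d\Psi=0$, which proves (5.1).

Killing fields split along the de Rham factors [10]. For a left-invariant metric on a compact simple group, the identity component of the isometry group lies in the group generated by left and right translations [11]. Every Killing field therefore varies $r$ and $\Lambda$ by

$$c+\alpha\times r\quad\text{and}\quad\hat\beta\Lambda+\Lambda\hat\varepsilon,\qquad\text{with }[\hat\varepsilon,I]=0.\tag{5.4}$$

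There are at most 12 parameters. Since $b_k$ and $\bar b_k$ in (4.1) are invertible, $X_0$ and $X_1$ determine all the $X_k$. This gives the bound $1+12+12$ and proves (a).

**Step 4. The uniform rod.** Now $X_k=X$ for all $k$. Subtracting linear and angular momentum, we may take $c=\beta=0$ in (5.4). The derivative of $V$ along $X$, acting at both sites, is

$$W=(\alpha\times\delta)\cdot\frac{\partial V}{\partial\delta}+W_\varepsilon(F),$$

where $\delta=r'-r$ and $W_\varepsilon$ is the derivative of $H$ under conjugation by rotations about $\varepsilon$.

The terms of $DQ$ free of momenta give $d\sum_kW(g_k,g_{k+1})=0$. Hence $\partial_u\partial'_wW=0$ for all $u,w$. The vector $y=\partial W/\partial r'=-\partial W/\partial r$ is then independent of both $g$ and $g'$. Evaluating it at an unstressed pair turned by $R$ gives

$$R^Ty=C\big((R^T\alpha)\times\delta\big)+y_0\qquad\text{for all }R,$$

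where $C$, $\delta$ and $y_0=\partial W_\varepsilon/\partial\delta$ refer to the unturned pair. Averaging over $R$ gives $y_0=0$. Choosing $R^T\alpha$ parallel to $\delta$ gives $y=0$. Since $C$ is invertible and $\delta\ne0$, it follows that $\alpha=0$.

Thus $W=W_\varepsilon(F)$, and each $\partial'_wW$ is constant. Consequently $\partial'_{[u,w]}W=0$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, $W$ is constant, and it vanishes because $dH=0$ at $F^0$.

So $H$ is invariant under the infinitesimal conjugation, which must then fix the nondegenerate critical point $F^0$. This requires $\varepsilon\times\Gamma^0=0$. The remaining density $\varepsilon\cdot m_k$ is therefore a multiple of $\Gamma^0\cdot m_k$, and can be nonzero only under the stated invariances. Conversely, all the listed densities are conserved by Noether's theorem. ∎

## VI. SPECIALIZATION OF THE RESULTS

### Case 1. Uniform Rod with Linear Constitutive Relations

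Take the quadratic energy in Eq. (4.2) of [2], evaluated at the strains $(\Delta s)^{-1}\log\Theta$ and $(\Delta s)^{-1}\Gamma$. If the moduli are positive definite and the intrinsic length is nonzero, the bonds are regular. Near the unstressed state there is no higher symmetry, and there are exactly seven or eight shift-invariant charges. Any local conserved densities generated by any other Lax pair are subject to the same classification.

This includes the transversely isotropic rod, whose continuous statics is integrable. No modification of $H$ that keeps the bond regular can produce a higher symmetry.

### Case 2. Sequence-Dependent DNA

In rigid base-pair models [12], the moduli and intrinsic shape vary with the sequence. Theorems 2 and 3(a) apply to every sequence.

### Case 3. Springs Attached Off Center

Let $V=\frac12\kappa|r'+\Lambda'\zeta-r-\Lambda\zeta|^2+\tilde H(\Theta)$, where $\kappa>0$ and $\tilde H$ has a nondegenerate minimum with $\Theta^0\zeta\ne\zeta$. The bonds are regular. Here $\rho\ddot r_k$ is a second difference, so $k\rho\dot r_k$ is a conserved density. Shift invariance therefore cannot be dropped from Theorem 3(b).

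## VII. RELATION TO TODA LATTICES AND OTHER CHAINS

Comparing leading coefficients is the basic device of the symmetry approach of Shabat, Yamilov and their collaborators [7,13]. For a uniform scalar chain, (4.7) reduces to the known condition that $\log b$ be a conserved density, which selects the harmonic and Toda lattices. For a rod, $Z$ may be singular or nilpotent, and taking a trace does not suffice. Steps 3 and 4 of Section IV deal with this difficulty.

The geometric obstruction is that a higher symmetry requires an affine action of the group with an open orbit. The group $GL(n)$ has one on its own matrices, and it carries the non-abelian Toda lattice [14]. For $SE(3)$ the only such action is on ordinary space, and it leads to (4.3). The absence of a six-dimensional one also follows from Helmstetter's theorem that a perfect Lie algebra has no left-symmetric structure [15].

Results in the spirit of Theorem 3 have been proved by other methods for quantum spin chains [16] and for hard rods in a harmonic trap [17].

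## VIII. CONCLUSIONS

(1) The geometrically exact s-discrete rod has a Lax pair equivalent to its twelve equations at every step size and every $\lambda\neq0$.

(2) It has a higher symmetry exactly when its centerline is a decoupled chain of linear springs of zero rest length. A stable rod of nonzero length in this class is never integrable in the sense of higher symmetries.

(3) Such a rod has a finite-dimensional space of local charges. If it is uniform, exactly seven independent charges are shift-invariant, or eight under axial symmetry.

(4) Theorems 2 and 3 concern nearest-neighbor variational discretizations with rigid-body kinetic energy. They do not address nonlocal integrals, constrained or planar rods, non-variational schemes, or the static questions raised in [2].

## APPENDIX A

We prove Lemma 1. Since $b$ is invertible, $d(\partial_xV)$ vanishes at a point only if $x=0$. For $x,x'\in\mathcal X$, the hypothesis gives

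$$\partial_{[x,x']}V=[\partial_x,\partial_{x'}]V=\partial_yV+\text{const}$$

with $y\in\mathcal X$. Hence $[x,x']=y$, and $\mathcal X$ is a subalgebra.

Choose a basis $x_1,\dots,x_n$ of $\mathcal X$ and put $\phi=(\partial_{x_1}V,\dots,\partial_{x_n}V,1)^T$. By hypothesis,

$$\partial_u\phi=-\mathcal A_u\phi\tag{A.1}$$

with constant matrices $\mathcal A_u$ whose last row is zero. The entries of $\phi$ are linearly independent, so $[\mathcal A_u,\mathcal A_v]=\mathcal A_{[u,v]}$. This representation integrates to an affine action of $SU(2)\ltimes\mathbb R^3$ on $E=\mathbb R^n$. The action has an open orbit, because the functions $\partial_{x_i}V$ have independent differentials.

Averaging produces a fixed point of $SU(2)$, which we take as origin. A linear action of $SU(2)$ preserves a norm, so it has an open orbit only on the zero space. We use this twice.

The abelian ideal $\mathfrak t=[\mathfrak g,\operatorname{rad}\mathfrak g]$ acts nilpotently in every finite-dimensional representation. The images of the linear parts of its elements therefore span a proper invariant subspace $E_1\subset E$. On $E/E_1$, the ideal acts by translations, through an $SU(2)$-equivariant linear map $\tau:\mathfrak t\to E/E_1$.

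On $(E/E_1)/\tau(\mathfrak t)$ only $SU(2)$ acts, and it has an open orbit. This quotient is therefore zero. So $\tau$ maps onto a nonzero space, and since $\mathfrak t$ is irreducible, $\tau$ is an isomorphism.

The group thus acts transitively on $E/E_1$, and the stabilizer of the origin is $SU(2)$. The open orbit in $E$ consequently meets $E_1$ in an open $SU(2)$-orbit, which forces $E_1=0$.

Hence $n=3$, and after an affine change of coordinates $\mathcal A_u$ is the 4-by-4 matrix $u$ itself. Equation (A.1) then gives $\partial_u(F^{-1}\phi)=0$ for all $u$. Since $\mathcal O$ is connected, $\phi=F\,(\zeta,1)^T$ for a constant $\zeta$. ∎
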